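\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Case}[2]{\smallskip\par{\it Case #1:\/ #2}}
\newcommand{\F}{\mathbb F_2}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Wlog}{W_{\log}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\pos}{pos}

\title{Tight Bounds on the Number of Variables in Logarithmic-Depth Definitions of Graphs of Bounded Rank-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that every $n$-vertex graph of rank-width at most $k$, where $k\ge2$,
is definable in first-order logic with counting by a sentence with $3k+5$ variables
and quantifier depth $O(k^2\log n)$. Hence the Weisfeiler-Leman algorithm of dimension
$3k+4$ identifies these graphs in logarithmically many rounds. This answers a question
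of Levet, Rombach, and Sieger, who obtained dimension $6k+3$. The bound is optimal up to
an additive constant: for $k\ge24$, sentences with $3k-16$ variables may need
quantifier depth $\Omega(\sqrt n/k)$.
\end{abstract}

\section{Introduction}\label{s:intro}

Let $C^d$ be the $d$-variable first-order logic of graphs with counting
quantifiers $\exists^{\ge m}$. A sentence \emph{defines} a graph $G$ if its models
are exactly the graphs isomorphic to $G$. The two main resources of such a definition have
an algorithmic meaning \cite{CFI,IL}. The logic $C^{d+1}$ corresponds to the
$d$-dimensional Weisfeiler-Leman isomorphism test, and the quantifier depth corresponds
to the number of its refinement rounds. Logarithmic depth is of special interest because,
for fixed $d$, it makes the test an efficient parallel algorithm~\cite{GV}.

We study these resources for graphs of bounded rank-width \cite{OS}.
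Grohe and Neuen \cite{GN} proved that graphs of rank-width $k$ are definable with
$3k+5$ variables. This was lowered to $3k+4$ by Levet, Rombach, and Sieger \cite{LRS}
and to $3k+2$ by Kalampakas \cite{Kal}, who also gave a lower bound of about $k/2$.
None of these upper bounds comes with logarithmic depth.

Let $\Wlog(k)$ denote the least $d$ such that all $n$-vertex graphs of rank-width at most $k$
are definable in $C^d$ with quantifier depth $O(\log n)$, where the hidden constant may depend
on $k$. Levet, Rombach, and Sieger \cite{LRS} showed that $\Wlog(k)\le6k+4$.
They apply the Grohe-Neuen strategy to a decomposition of logarithmic height, and the
known way to get such a decomposition \cite{CK} doubles the width.
In \cite[Section~6]{LRS} they pose the problem of closing the resulting gap and
point out that it is open whether dimension $3k+4$, that is, $3k+5$ variables,
is enough for $O(\log n)$ rounds.

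We show that it is:
\begin{equation}\label{eq:upper}
\Wlog(k)\le3k+5\quad\text{for all }k\ge2.
\end{equation}
We also show that only the additive constant can be improved, as
\begin{equation}\label{eq:lower}
\Wlog(k)\ge3k-15\quad\text{for all }k\ge24.
\end{equation}
Below the bound \eqref{eq:lower}, even depth $o(\sqrt n)$ is impossible.

The factor 3 comes from binary search. In the pebble game for $C^d$, Spoiler
confines a difference between two graphs to the region between two cuts of rank $k$
and halves this region by a third cut. For vertex separators this is the familiar
reason for the factor 3 in balanced tree decompositions \cite{Bod}.
For cuts of low rank, the question is how many pebbles one cut costs.
The split pairs of Grohe and Neuen use $2k$ pebbles, a basis on each side of the cut.
Our two bounds say that the true price in a binary search is~$k$.

To prove \eqref{eq:upper}, we pebble a basis on one side only. The other side then need not
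be definable, and we replace it with a subset generated by two vertices. The main structural
fact is that a difference between two graphs can always be traced to such a subset
(Lemmas \ref{lem:partner} and \ref{lem:local}). Keeping the search out of regions that
have already been discarded takes $r$ further pebbles, for some $r\le k$. These pay for
themselves, because they allow the three cuts to share $r$ basis vertices.

To prove \eqref{eq:lower}, we use a variant of the Cai-F\"urer-Immerman construction
\cite{CFI} over a long grid, as in F\"urer \cite{Fur}. In our variant, a parity is
transmitted as the sign of a permutation of three points. Such a connection has rank 2
over $\F$, and two pebbles are needed to block it.

\paragraph{\it Relation to treewidth.}
Graphs of treewidth $k$ are definable with $k+1$ variables \cite{KN}, and with $3k+O(1)$ variables
in logarithmic depth \cite{LRS,LRStw}. The authors of \cite{LRStw} ask whether this gap can
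be closed, and whether the lower bound of about $k/2$ from \cite{KN} can be strengthened
for logarithmic depth. Our construction shows that logarithmic depth requires $2k-O(1)$ variables.

\paragraph{Organization of the paper.}
Section \ref{s:prel} sets up the game and the closure operation.
Section \ref{s:blocks} analyzes sets generated by two vertices.
The bounds \eqref{eq:upper} and \eqref{eq:lower} are proved in Section \ref{s:main},
and treewidth is treated in Section \ref{s:tw}. Section \ref{s:concl} lists what remains open.

\section{Preliminaries}\label{s:prel}

\subsection{Basic definitions}

Graphs are finite and simple. We write $e(u,v)\in\F$ for the adjacency bit of $u$ and $v$,
with $e(v,v)=0$. A vertex $w\notin\{u,v\}$ \emph{separates} $u$ and $v$ if $e(w,u)\ne e(w,v)$.

Let $G$ have vertex set $V$. The \emph{cut matrix} of $X\subseteq V$ is
$(e(u,w))_{u\in X,\,w\notin X}$, and its rank over $\F$ is the \emph{cut-rank} of $X$.
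A \emph{rank decomposition} is a rooted binary tree whose nodes are subsets of $V$.
The root is $V$, the leaves are singletons, and each inner node is the disjoint union of its
two children. The \emph{rank-width} of $G$ is the least $k$ for which $G$ has a rank decomposition
with all nodes of cut-rank at most~$k$.

The \emph{width} of a formula is the maximum number of free variables in a subformula.
By renaming variables, a formula of width $d$ can be put in $C^d$ without increasing its
quantifier depth.

\subsection{Our toolkit}

The \emph{bijective $d$-pebble game} is played by Spoiler (he) and Duplicator (she) on graphs
$G$ and $H$ of the same order, with $d$ pairs of pebbles. In a round, Spoiler picks up a pair,
Duplicator announces a bijection $\sigma:V(G)\to V(H)$, and Spoiler places the pair on
$v$ and $\sigma(v)$ for a vertex $v$ of his choice. He wins once the pebbles fail to
form a partial isomorphism. He can \emph{release} a pair at any time, that is, disregard it until he reuses it.

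\begin{lemma}[Hella \cite{Hella}]\label{lem:game}
Spoiler can win the bijective $d$-pebble game within $r$ rounds from a given position
if and only if the two pebbled tuples are distinguished by a $C^d$ formula of quantifier depth at most~$r$.
\end{lemma}

A \emph{labeling} is a map $\lambda$ from the vertices to a space $\F^m$.
Isomorphisms of labeled graphs must preserve labels.
A \emph{module} of a labeled graph $F$ is a vertex set $M$ such that no vertex
outside $M$ separates two equally labeled vertices of~$M$.

We use the ordered version of color refinement \cite{IL}.
Start with the partition of $F$ by labels, with the classes in lexicographic order.
In each step, split every class according to the vectors $(\deg_L x)_L$, where $L$ runs through the current
classes in their order and $\deg_Lx$ is the number of neighbors of $x$ in $L$.
The parts, sorted lexicographically by these vectors, take the place of the old class.
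The final ordered partition is \emph{equitable}, that is, $\deg_Lx$ depends only on $L$ and the class
of $x$. From now on, \emph{classes} are those of the final partition.
We write $y\prec x$ if the class of $y$ precedes the class of $x$, and set
$\pos_F(x)=|\{y:y\prec x\}|$. Thus $\pos_F(x)$ names the class of $x$, and it is preserved by isomorphisms.

\begin{lemma}\label{lem:order}
If $M$ is a module of $F$, then the relation $\prec$ of the induced subgraph $F[M]$ is the restriction to $M$ of
the relation $\prec$ of~$F$.
\end{lemma}

\begin{proof}
We claim this after every refinement step. It is true initially.
If $x,y\in M$ are in the same current class, then they have the same neighbors outside $M$. Hence
$\deg_Lx-\deg_Ly=\deg_{L\cap M}x-\deg_{L\cap M}y$ for each current class $L$, and the next step
compares $x$ and $y$ in the same way in both graphs.
\end{proof}

\subsection{Closed sets and bases}

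Given a labeling $\lambda$, call a vertex $w$ \emph{linear} on a set $M$ if there is a linear form $\xi$
with $e(w,v)=\xi(\lambda(v))$ for all $v\in M$. The set $M$ is \emph{$\lambda$-closed} if
every $w\notin M$ is linear on $M$. Closed sets are modules. An intersection of closed sets is closed,
so each set $U$ has a least closed superset $\cl_\lambda(U)$. If $U$ lies in a closed set $T$, then its
closure is the same in the whole graph and in the subgraph induced on~$T$.

\begin{lemma}\label{lem:cl}
Suppose that the label classes of $\lambda:V\to\F^m$ are defined by formulas with parameters,
of width at most $d$ and depth at most $q$. Let $U$ be a nonempty set of parameters, and suppose that there are at most
$d-3$ parameters in all. Then, over $n$-vertex graphs, $\cl_\lambda(U)$ is defined by a formula
of width at most $d$ and depth $q+O((m+1)\log n)$.
\end{lemma}

\begin{proof}
Let $M_0=U$. Given $M_t$, draw an arc from $v$ to $w$ if $w$ is not linear on $M_t\cup\{v\}$,
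and let $M_{t+1}\supseteq M_t$ be the set of vertices reachable from $M_t$. Each $M_t$ is contained in $\cl_\lambda(U)$.
For some $t\le m$, the labels of $M_t$ and of $M_{t+1}$ span the same space. A vertex $w\notin M_{t+1}$ is linear on
$M_t\cup\{v\}$ for every $v\in M_{t+1}$, and the corresponding forms agree on this space. Hence $M_{t+1}$ is closed,
and $M_{m+1}=\cl_\lambda(U)$.

The arc relation is a Boolean combination of statements about $\lambda(v)$ and $e(v,w)$ and
statements ``$w$ has a neighbor (or a non-neighbor) with label $\alpha$ in $M_t$''.
Reachability is expressed by repeated halving of a path, which takes three variables besides the parameters and
depth $O(\log n)$.
\end{proof}

For a vertex set $P$, taken in a fixed order, let $\lambda_P(v)=(e(v,p))_{p\in P}$. We abbreviate
$\cl_{\lambda_P}$ to $\cl_P$. An \emph{outer basis} of $X$ is a set $P\subseteq V\setminus X$ indexing a column basis of
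the cut matrix of $X$. Note that $X$ is then $\lambda_P$-closed. A set $R\subseteq X$ is \emph{independent in $X$}
if its rows in the cut matrix are linearly independent or, equivalently, if its $\lambda_P$-labels are.
An \emph{inner basis} of $X$ is a maximal such set. Both kinds of bases have size equal to the cut-rank of~$X$.

\begin{lemma}\label{lem:bases}
Let $P$ be an outer basis of $X$, and let $R$ be independent in~$X$.
\begin{enumerate}[label=\normalfont\bfseries\arabic*.]
\item If $Y\subseteq X$, then $R\cap Y$ is independent in $Y$.
\item If $U\subseteq Y\subseteq X$ and $Q$ is an outer basis of $Y$, then $\cl_Q(U)\subseteq Y\cap\cl_P(U)$.
In particular, $\cl_Q(U)$ does not depend on the choice of~$Q$.
\item There is $P^*\subseteq P$ with $|P^*|=|R|$ that extends to an outer basis of every $Y$ with
$R\subseteq Y\subseteq X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 holds because the cut matrix of $Y$ has a column for every vertex outside $X$. For the same reason,
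$\lambda_P$ is a linear function of $\lambda_Q$ on $Y$. Hence $Y\cap\cl_P(U)$ is $\lambda_Q$-closed, which gives Part 2.
For Part 3, choose $P^*$ so that the submatrix on $R\times P^*$ is invertible. Its columns remain independent
over any set of rows containing~$R$.
\end{proof}

\section{Sets generated by two vertices}\label{s:blocks}

By Gallai's theorem on modular decomposition \cite{Gallai}, a graph that is connected together with its complement
has two vertices lying in no common proper module. We need a counterpart of this fact for equitable partitions.
Complementation is replaced here by flips, as in~\cite{GN}.

Let $F$ be a labeled graph. Two disjoint vertex sets form a \emph{mixed pair} if there are both edges and non-edges
between them. If classes $K$ and $L$ form a mixed pair, then, by equitability, every vertex of $L$ separates two vertices of $K$.
Consider the graph on the classes whose edges are the mixed pairs. A \emph{cluster} is the union of the classes in one
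of its connected components.

A \emph{flip} of a cluster $Q$ is a symmetric function $f$ from pairs of its classes to $\F$. In the flipped graph $Q^f$,
distinct vertices $x\in K$ and $y\in L$ are adjacent if $e(x,y)\ne f(K,L)$. The partition stays equitable in $Q^f$,
and mixed pairs stay mixed. Therefore each component of $Q^f$ meets all classes of $Q$.
For every cluster $Q$, fix a flip $f$, chosen so that $Q^f$ is disconnected whenever this is possible.
The components of the graphs $Q^f$ are the \emph{blocks} of $F$. The block containing $z$ is denoted by~$Z(z)$.

\begin{lemma}\label{lem:partner}
For every vertex $z$ there is a vertex $b$ in the same class, possibly $z$ itself, such that each module containing $z$ and $b$
contains $Z(z)$.
\end{lemma}

\noindent We call such a vertex $b$ a \emph{partner} of $z$.

\begin{proof}
Let $Q$ be the cluster of $z$. Call $M\subseteq Q$ \emph{saturated} if no vertex of $Q\setminus M$ separates two
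vertices of $M$ from one class. The intersection of a module with $Q$ is saturated.
Let $\langle x,y\rangle$ be the least saturated set containing $x$ and $y$.
It suffices to find $b$ in the class of $z$ with $Z(z)\subseteq\langle z,b\rangle$.

\Case1{$Q^f$ is disconnected.}
Take $b$ in the class of $z$ outside $Z(z)$. Suppose that $\langle z,b\rangle$ contains $x\in Z(z)$ and
$y\notin Z(z)$ from one class. If $x_1$ is a neighbor of $x$ in $Q^f$, then $y$ has a neighbor $y_1$ in $Q^f$
in the class of $x_1$. Both $x_1\in Z(z)$ and $y_1\notin Z(z)$ separate $x$ and $y$, so both belong to $\langle z,b\rangle$.
By induction along paths, $Z(z)\subseteq\langle z,b\rangle$.

\Case2{All flips of $Q$ are connected.}
Choose $b$ in the class of $z$ so that $M=\langle z,b\rangle$ is as large as possible, and assume that $M\ne Q$.
A saturated set containing a whole class contains every class mixed with it, and hence equals $Q$.
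Thus every class of $Q$ has a vertex outside~$M$.

By \emph{traces} we mean the nonempty sets $M_K=M\cap K$, where $K$ is a class. A vertex of $Q\setminus M$ is adjacent to all
or none of a trace, so the traces form an equitable partition of $M$. The set $M$ grows from $\{z,b\}$ by adding separating
vertices, so the traces are connected through mixed pairs. Consequently,
\begin{equation}\label{eq:trace}
\text{a saturated set containing one trace contains all of }M.
\end{equation}

Call a trace \emph{bad} if two vertices of $Q\setminus M$ from one class have different adjacency to it.
Call $y\in M$ \emph{extendable} if $M\subseteq\langle y,c\rangle$ for some $c\notin M$ in the class of $y$.
By the choice of $b$, the vertex $z$ is not extendable. We deduce that no trace is bad.

First, all vertices of a bad trace $M_K$ are extendable. Let $u_1,u_0\notin M$ lie in one class, with $u_1$ adjacent to $M_K$
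and $u_0$ not. They have equally many neighbors in $K\setminus\{u_0,u_1\}$, so some $c$ in this set is adjacent to $u_0$ and
not to $u_1$. Clearly, $c\notin M$. For each $y\in M_K$, the set $\langle y,c\rangle$ contains $u_0$ and $u_1$, hence $M_K$, and
hence $M$ by~\eqref{eq:trace}.

Second, suppose that all vertices of $M_K$ are extendable and that $M_L$ is mixed with $M_K$. We claim that every $y_1\in M_L$ is
extendable. We may assume that $M_L$ is not bad, so all vertices of $K\setminus M$ have the same adjacency $\varepsilon$ to $M_L$.
Take $y\in M_K$ with $e(y,y_1)\ne\varepsilon$, and then $c\in K\setminus M$ with $M\subseteq\langle y,c\rangle$.
Since $\deg_Ly=\deg_Lc$, there is $c_1\in L$ with $e(y,c_1)=\varepsilon$ and $e(c,c_1)\ne\varepsilon$. The last condition shows that
$c_1\notin M$. Both $y$ and $c$ separate $y_1$ and $c_1$, so $M\subseteq\langle y_1,c_1\rangle$.

A bad trace would thus make $z$ extendable. Therefore, for each trace $M_K$ and each class $L$ of $Q$, the adjacency between $M_K$ and
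$L\setminus M$ has a single value $g(K,L)$. In particular, a class disjoint from $M$ cannot be mixed with a class meeting $M$. Hence all
classes of $Q$ meet $M$, and $g$ is defined on all pairs.

Finally, $g$ is symmetric. Suppose that $g(K,L)=1$ and $g(L,K)=0$. Vertices of $K\setminus M$ have at most $|L\setminus M|$ neighbors in $L$,
while vertices of $M_K$ are adjacent to all of $L\setminus M$. By equitability, there is no edge between $M_K$ and $M_L$.
Then the vertices of $M_L$ have no neighbors in $K$, and those of $L\setminus M$ have some, which is impossible.
So $g$ is a flip, and no edge of $Q^g$ leaves $M$. This contradicts the assumption of Case~2.
\end{proof}

Call labeled graphs $F$ and $F'$ \emph{similar} if their classes, taken in order, have the same sizes, the same labels, and the
same degrees to each class. Then $\pos$ matches their classes and their clusters, and we define the blocks of $F'$ with the flips fixed for $F$.
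An isomorphism between blocks is required to preserve $\pos$. We write $(M,z)\cong(M',z')$ if some isomorphism
between the subgraphs induced on $M$ and $M'$ takes $z$ to~$z'$.

\begin{lemma}\label{lem:block}
Let $F$ and $F'$ be similar, let $b$ be a partner of $z$ in $F$, and let $z',b'$ lie in the corresponding class of $F'$.
If $(\cl(z,b),z)\cong(\cl(z',b'),z')$, then $(Z(z),z)\cong(Z(z'),z')$.
\end{lemma}

\begin{proof}
Let $M=\cl(z,b)$ and $M'=\cl(z',b')$, and let $\varphi:M\to M'$ be the given isomorphism. Let $Q$ be the cluster of $z$.
Since $Z(z)\subseteq M$, the set $M$ meets all classes of~$Q$.

Every other cluster $Q_1$ that meets $M$ is contained in $M$. Otherwise no class of $Q_1$ lies inside the module $M$.
Then each $w\in Q_1\cap M$ has the same neighbors outside $Q_1$ as some vertex of $Q_1\setminus M$.
This makes $M\setminus Q_1$ closed, contrary to the minimality of~$M$.

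Thus $M\cup Q$ is the union of the classes meeting $M$, and it is a union of clusters. A vertex outside it is linear on $M$
and has constant adjacency to each of these classes. Hence $M\cup Q$ is closed. By similarity, the corresponding union of classes of $F'$ is
closed as well, so it contains~$M'$.

By Lemma \ref{lem:order}, $\varphi$ induces an order-preserving bijection from the classes of $F$ meeting $M$ to the classes of $F'$ meeting $M'$.
The names of the latter are among the names of the former. It follows that $\pos_{F'}(\varphi(x))=\pos_F(x)$ for all $x\in M$.
Therefore $\varphi$ embeds the flipped graph on $Z(z)$ in that on $Z(z')$. The embedding preserves degrees, so it is onto.
\end{proof}

\section{Bounds for rank-width}\label{s:main}

\begin{theorem}\label{thm:main}
\mbox{}
\begin{enumerate}[label=\normalfont\bfseries\arabic*.]
\item
Let $k\ge24$. For infinitely many $n$, there are non-isomorphic $n$-vertex graphs of rank-width at most $k$
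that agree on all $C^{3k-16}$ sentences of quantifier depth at most $\sqrt n/(70k)$.
\item
Let $k\ge2$. Every $n$-vertex graph of rank-width at most $k$ is defined by a $C^{3k+5}$ sentence of quantifier depth $O(k^2\log n)$.
\end{enumerate}
\end{theorem}

The two parts are proved in the next two subsections.

\subsection{The lower bound}\label{ss:lower}

Let $h\ge3$ and $\ell\ge1$. A \emph{site} is a pair $x=(i,c)\in\Z_h\times\{0,\ldots,\ell\}$, and $c$ is its \emph{column}.
Each site $x$ has two left \emph{ports} $x^{L0},x^{L1}$ and two right ports $x^{R0},x^{R1}$. The ports are perfectly matched by the following \emph{links}:
\begin{itemize}[itemsep=0mm]
\item $(i,c)^{Rs}$ is linked to $(i+s,c+1)^{Ls}$, for $s\in\{0,1\}$ and $c<\ell$;
\item $(i,0)^{L0}$ is linked to $(i+1,0)^{L1}$, and $(i,\ell)^{R0}$ to $(i+1,\ell)^{R1}$.
\end{itemize}
For a function $t$ from the links to $\Z_2$, we define a graph $G_t$. Every port $p$ is represented by a clique on the six vertices
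$(p,j,\alpha)$ with $j\in\Z_3$ and $\alpha\in\Z_2$. For distinct ports, $(p,j,\alpha)$ and $(q,j',\alpha')$ are adjacent in three cases:
\begin{enumerate}[label=(\alph*),itemsep=0mm]
\item\label{e:side} $(p,q)$ is $(x^{L0},x^{L1})$ or $(x^{R0},x^{R1})$, and $j'-j=(-1)^{\alpha+\alpha'}$;
\item\label{e:cross} $p$ is a left port and $q$ is a right port of the same site, and $j\ne j'$;
\item\label{e:link} $pq$ is a link, and $\alpha+\alpha'=t(pq)$.
\end{enumerate}
Finally, each vertex in a port of kind $L0$, $L1$, $R0$, or $R1$ gets 1, 2, 3, or 4 pendant neighbors, respectively.
A pendant vertex moves together with its neighbor under the maps below, and a pebble on it counts as a pebble on this neighbor.

A \emph{local map} is given by permutations $\pi_x$ of $\Z_3$ for the sites and bits $a_p$ for the ports, such that
\begin{equation}\label{eq:sign}
a_{x^{L0}}+a_{x^{L1}}=a_{x^{R0}}+a_{x^{R1}}=\text{the parity of }\pi_x
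\end{equation}
at each site. It sends $(p,j,\alpha)$ to $(p,\pi_x(j),\alpha+a_p)$, where $x$ is the site of $p$.
Local maps form a group. The even permutations of $\Z_3$ are $j\mapsto j+j_0$, and the odd ones are $j\mapsto-j+j_0$. Hence a local map is an
isomorphism from $G_t$ to $G_{t'}$, where $t'(pq)=t(pq)+a_p+a_q$.

\begin{lemma}\label{lem:graphs}
\mbox{}
\begin{enumerate}[label=\normalfont\bfseries\arabic*.]
\item If $G_t\cong G_{t'}$, then $t$ and $t'$ have the same sum.
\item $G_t$ has rank-width at most $\max(2h+4,24)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{1.}
An isomorphism preserves the kind of a vertex. Distinct ports of one kind are not adjacent, so it maps ports to ports.
The bipartite graphs in \ref{e:side}, \ref{e:cross}, and \ref{e:link} are regular of degrees 2, 4, and 3, so it also maps sites to sites and links to links.
Two vertices of a port have the same $j$ exactly when they have the same neighbors of type \ref{e:cross}, and the same $\alpha$ exactly when they
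have the same neighbors of type \ref{e:link}. Thus the isomorphism acts on the coordinates in a port $p$ as $(j,\alpha)\mapsto(\pi_p(j),\alpha+a_p)$.
By \ref{e:cross}, the four permutations at a site coincide, and then \ref{e:side} forces \eqref{eq:sign}. Hence $\sum_pa_p=0$.
By \ref{e:link}, the sums of $t$ and $t'$ differ by $\sum_pa_p$.

\textbf{2.}
For $-1\le c\le\ell$ and $0\le i<h$, let $A_{c,i}$ consist of the right ports of $(i,c)$ and the left ports of $(i,c+1)$, as far as they exist,
with their pendant vertices. Order these sets lexicographically and consider the union of an initial segment.
It cuts no edge of type \ref{e:side}. It splits at most one site for each $i$, and the edges of type \ref{e:cross} at such a site have
rank 2, the rank over $\F$ of the adjacency matrix of a triangle. It also cuts at most two links, each of rank 2. So its cut-rank is at most $2h+4$.
A subset of $A_{c,i}$ has cut-rank at most 24, since the edges incident to it are covered by 24 vertices.
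We obtain a rank decomposition by splitting off the sets $A_{c,i}$ one at a time and decomposing each of them arbitrarily.
\end{proof}

Given $r\ge1$, set $\kappa=12h$ and $\ell=18\kappa r^2+1$. The \emph{gap} $c$, for $0\le c<\ell$, is the set of links between columns $c$ and $c+1$.
Let $G=G_0$ and $H=G_t$, where $t$ is the indicator of one link in the middle gap. Then $G\not\cong H$.

\begin{lemma}\label{lem:dupl}
Duplicator survives $r$ rounds of the bijective $(6h-1)$-pebble game on $G$ and~$H$.
\end{lemma}

\begin{proof}
We follow the usual cops-and-robber scheme for such graphs; cf.~\cite{DR}.
Duplicator maintains a link $\delta$, the \emph{defect}, and a local map $\varphi$ that agrees with the pebbles and
preserves adjacency and non-adjacency from $G$ to $H$ except between the two ports of $\delta$. She has not lost as long as these ports carry no pebbles.
Initially, $\varphi$ is the identity.

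Let $p$ be a port of $\delta$ and $q$ another port of the same site $x$. Suppose that $p$ and $q$ carry no pebbles and that $x$ carries at most one.
Then she can move the defect to the link of $q$. To this end she composes $\varphi$ with a local map that has $a_p=a_q=1$, has all other bits zero,
and is the identity outside $x$. If $p$ and $q$ are on the same side, she takes $\pi_x$ to be the identity. Otherwise she takes a transposition
that fixes the coordinate $j$ of the pebble at $x$, if there is one.

Call a gap \emph{free} if its two columns carry no pebbles. The links of a gap form a cycle on the sites, so the defect can move anywhere within a free gap.
Fewer than $\kappa$ gaps are not free. A \emph{zone} is a maximal interval of such gaps, and each pebble belongs to the zone containing the gaps next to its column.
A \emph{wall} is a zone with at least $2h$ pebbles. There are never more than two walls.

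We claim that the defect can travel between any two free gaps with no wall between them.
For $i\in\Z_h$ and $s\in\{0,1\}$, consider the \emph{line} through the sites $(i+sc,c)$, $0\le c\le\ell$, that uses the ports of kinds $Ls$ and $Rs$.
There are $2h$ lines. Each port is on one of them, and each site is on two. A site with one pebble obstructs only one line, and a site with
several pebbles obstructs two. So a zone with fewer than $2h$ pebbles can be crossed along some line, which proves the claim.

Duplicator ensures that, after $s$ rounds, the defect is in a free gap at distance more than $2\kappa(r-s)$ from every wall and at most
$9\kappa rs$ from the middle gap. Let $s<r$, and suppose that Spoiler has picked up a pair of pebbles. The walls of the remaining
pebbles will be called \emph{old}. Each of them lies within a wall of the previous position.
For every port $p$, Duplicator plans a move of the defect, made among the remaining pebbles, for the event that the new pebble lands on $p$.
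The walls that exist in this event will be called \emph{new}.

\Case1{There are two old walls.}
Only the zone receiving the pebble changes, and there cannot be three walls. So each new wall contains an old one and extends it by less than $\kappa$.
Duplicator moves the defect by at most $\kappa$ to a gap that will be free. It crosses no old wall, and its distance to the walls drops by at most~$2\kappa$.

\Case2{There is at most one old wall.}
Then the defect can travel without obstacle in one of the two directions. Fewer than $9\kappa r$ gaps will be non-free or within distance $2\kappa r$
of a new wall. Among the next $9\kappa r$ gaps in this direction, she chooses one that is neither.

\smallskip
Let $\varphi_p$ be the local map obtained for $p$. Local maps preserve each port, so the restrictions of the maps $\varphi_p$ to their ports $p$ form a bijection.
Duplicator announces this bijection and continues with $\varphi_p$ for the port $p$ chosen by Spoiler.
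\end{proof}

To finish the proof of Part 1, take $h=\lfloor k/2\rfloor-2$. Then $G$ and $H$ have rank-width at most $k$, and $6h-1\ge3k-16$.
Their order is $n=84h(\ell+1)\le84\cdot218\,h^2r^2$, whence $r\ge\sqrt n/(70k)$.

\subsection{The upper bound}\label{ss:upper}

Fix $k\ge2$, an $n$-vertex graph $G$ with a rank decomposition whose nodes have cut-rank at most $k$, and an $n$-vertex graph $H\not\cong G$.
We show that Spoiler wins the game with $3k+5$ pebbles in $O(k^2\log n)$ rounds. This is enough: a defining sentence
says that there are exactly $n$ vertices and excludes each of the finitely many graphs $H$ by Lemma~\ref{lem:game}.

Call a formula \emph{shallow} if it has width at most $3k+5$ and depth at most $c_0k\log n$, where $c_0$ is a large constant.
If Spoiler can reach a position distinguished by a shallow formula, he does so and wins in $c_0k\log n$ more rounds. As in \cite{LRS}, this
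cost is paid only once. We therefore assume that Duplicator preserves all shallow formulas, and show that she can do so for only $O(k^2\log n)$ rounds.

A set or labeling in $G$ is \emph{definable} if it is given by shallow formulas with pebbled vertices as parameters. A prime denotes its counterpart in $H$,
given by the same formulas. Every object below is obtained from the pebbled vertices by a bounded number of applications of closure, reachability,
counting, and Boolean operations. We can thus fix $c_0$ so that its definition stays within the depth bound when a few more quantifiers are added.
If at most $3k+3$ pebbles are in use, then any statement about these objects with two quantified variables carries over from $G$ to $H$.
For example, $|T|=|T'|$, and if $T$ is $\lambda$-closed, then $T'$ is $\lambda'$-closed.

We say that Spoiler \emph{holds} $(T,\lambda)$ if
\begin{itemize}[itemsep=0mm]
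\item $T$ and $\lambda$ are definable, and $T$ is $\lambda$-closed;
\item for one distinguished pebbled vertex $z$, the \emph{mark}, the labeled graphs on $T$ and $T'$ satisfy $(T,z)\not\cong(T',z')$.
\end{itemize}
If $z\notin T$, the second condition means that the two labeled graphs are not isomorphic at all. A held set has at least two vertices, since otherwise
a shallow formula would detect the difference. The sets held by Spoiler will form a decreasing chain.

\paragraph{Two elementary moves.}
A \emph{split} of $(T,\lambda)$ is a partition $T=T_1\cup T_2$ with labelings $\lambda_1,\lambda_2$ such that $\lambda$ is a linear function of $\lambda_i$ on $T_i$,
and $e(u,v)$ is a bilinear function of $\lambda_1(u)$ and $\lambda_2(v)$ for $u\in T_1$, $v\in T_2$. We allow an empty part, in which case
we speak of \emph{relabeling}.

\begin{lemma}\label{lem:split}
Suppose that Spoiler holds $(T,\lambda)$, that a split of it is definable, and that at most $3k+3$ pebbles are in use.
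Then he holds $(T_1,\lambda_1)$ or $(T_2,\lambda_2)$, with the same mark.
\end{lemma}

\begin{proof}
Each $T_i$ is $\lambda_i$-closed by the definition of a split. The identities in this definition hold in $H$ with the same linear and bilinear functions.
Isomorphisms $T_1\to T_1'$ and $T_2\to T_2'$ respecting the mark would therefore combine to such an isomorphism $T\to T'$.
\end{proof}

\begin{lemma}\label{lem:local}
Suppose that Spoiler holds $(T,\lambda)$ with at most $3k+3$ pebbles, where $\lambda$ has dimension at most $3k$ and is defined from at most $2k+2$ parameters.
Within three rounds he can get pebbles on $z,b\in T$ such that he holds $(\cl_\lambda(z,b),\lambda)$ with mark $z$.
All pebbles except those on $z$, $b$, and the parameters of $\lambda$ can then be released.
\end{lemma}

\noindent We refer to this move as \emph{localization}.

\begin{proof}
The set $\cl_\lambda(z,b)$ is definable by Lemma \ref{lem:cl}, because $2k+7\le3k+5$. So Spoiler has to achieve
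\begin{equation}\label{eq:goal}
(\cl(z,b),z)\not\cong(\cl(z',b'),z').
\end{equation}
Let $F$ and $F'$ be the labeled graphs on $T$ and $T'$. Both sets are closed, so the closures can be computed in $F$ and $F'$.
Duplicator's bijections map $T$ onto $T'$ and preserve labels. Spoiler has two spare pebbles.

Suppose that at some moment a pebbled $x\in T$ has $\pos_F(x)\ne\pos_{F'}(x')$. In the next round Spoiler pebbles $y\in T$ such that exactly one of
$y\prec x$ and $y'\prec x'$ is true. Let $M=\cl(x,y)$ and $M'=\cl(x',y')$. If we had both $(M,x)\cong(M',x')$ and $(M,y)\cong(M',y')$, then $x$ and $y$ would have the same
values of $\pos$ in $F[M]$ as $x'$ and $y'$ in $F'[M']$. This contradicts Lemma \ref{lem:order}. Thus \eqref{eq:goal} holds for $(z,b)=(x,y)$ or for $(z,b)=(y,x)$.
It remains to reach \eqref{eq:goal} or a violation of $\pos$ within two rounds.

\Case1{$F$ and $F'$ are not similar.}
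If the sizes or labels of the classes differ, no label-preserving bijection preserves $\pos$. Otherwise, the degree from some class $K$ to some class $L$ differs.
Spoiler pebbles $x\in K$. If $x'$ is in the corresponding class, then no bijection preserves both $\pos$ and adjacency to $x$, and he gets a violation in the second round.

\Case2{$F$ and $F'$ are similar.}
We may assume that $\pos$ is preserved at the current mark $z_0$, if $z_0\in T$, and by the next two bijections.
If $z_0\in T$ and $(Z(z_0),z_0)\not\cong(Z(z_0'),z_0')$, let $z=z_0$.
Otherwise we claim that Duplicator's bijection takes some $z$ to a vertex $z'$ with $Z(z)\not\cong Z(z')$, and Spoiler pebbles this $z$.
If there were no such $z$, then $F$ and $F'$ would have equally many blocks of each isomorphism type. Adjacency between different blocks is the same
function of $\pos$ in both graphs. Block isomorphisms would therefore combine to an isomorphism $F\to F'$ respecting the mark, which does not exist.

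Spoiler now pebbles a partner $b$ of $z$, and \eqref{eq:goal} follows from Lemma~\ref{lem:block}.
\end{proof}

\paragraph{Passing to a child.}
A position has \emph{type} $(X,R,T)$ if $X$ is a node of the decomposition, $R\subseteq X$ has at most $k$ elements, the pebbles lie on an outer basis $P$ of $X$, on $R$,
and on $z,b\in X$, and Spoiler holds $T=\cl_{P\cup R}(z,b)$ with labeling $\lambda_{P\cup R}$ and mark $z$. Here $T\subseteq X$, so $X$ is not a leaf.
The position is \emph{basic} if $R$ is independent in $X$.
At the start, Spoiler pebbles any vertex and holds $V(G)$ with the empty labeling. Localization gives him a basic position at the root.

In the next lemma he uses the three bases that Grohe and Neuen \cite{GN} pebble at an inner node.

\begin{lemma}\label{lem:child}
Consider a position of type $(X,R,T)$ in which $R\cap D$ is independent in $D$ for both children $D$ of $X$.
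In $O(k)$ rounds Spoiler reaches a basic position $(D,R_1,S)$, where $D$ is a child of $X$, $S\subseteq T$, and $|S|\le|T|/2$ or $R_1=R\cap D$.
\end{lemma}

\begin{proof}
Let $B$ and $C$ be the children. Spoiler extends $R\cap B$ and $R\cap C$ to inner bases $I_B$ and $I_C$ and pebbles them.
At most $3k+2$ pebbles are now in use. Set $\lambda^*=\lambda_{P\cup I_B\cup I_C}$.
The columns of $P\cup I_C$ span the cut matrix of $B$, so this set contains an outer basis $P_B$ of $B$. Likewise, $P\cup I_B$ contains an outer basis $P_C$ of $C$.
For $u\in B$ and $v\in C$, the bit $e(u,v)$ is linear in $\lambda_{P_B}(u)$ when $v$ is fixed, and linear in $\lambda_{P_C}(v)$ when $u$ is fixed. Hence there is a bilinear form $\beta$ such that
\begin{equation}\label{eq:beta}
e(u,v)=\beta(\lambda_{P_B}(u),\lambda_{P_C}(v))
\end{equation}
for all $u\in B$ and $v\in C$.

Define a digraph on $T$ with an arc from $u$ to $v\ne u$ whenever \eqref{eq:beta} fails. Its reachability relation is definable, as three variables are
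available besides the parameters. No arc leads from $B$ to $C$, so every strong component lies within one child.

We first set aside a possible component $Z$ with $|Z|>|T|/2$. If $Z\subseteq B$, let $T_1$ be the set of vertices reachable from $Z$.
If $Z\subseteq C$, let $T_1$ be the set of vertices from which $Z$ is reachable. In both cases $T_1$ lies in the same child $D$ as $Z$, and we label it by
$\lambda_{P_D\cup(R\cap D)}$. If there is no such component, let $T_1=\emptyset$. Label $T_2=T\setminus T_1$ by $\lambda^*$.
In one of the two directions there are no arcs between $T_1$ and $T_2$, so by \eqref{eq:beta} we have a split. It is definable by counting.
If Spoiler holds $T_1$, localization gives a basic position with $R_1=R\cap D$.

Otherwise he holds $T_2$, which is a union of strong components of size at most $|T|/2$. Let $\eta(u)$ be the number of vertices reachable from $u$.
It is constant on each component and is preserved by Duplicator. If $u$ and $v$ are in different components and $\eta(u)\le\eta(v)$, then there is no arc from $u$ to $v$, that is,
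\eqref{eq:beta} holds. The same is true in $H$. It follows that each component is $\lambda^*$-closed, and that isomorphisms between components with
equal values of $\eta$ can be combined.

Thus there are two possibilities. Either the mark lies in $T_2$ and Spoiler already holds its component, or Duplicator's next bijection takes some $v\in T_2$ to a vertex
whose component is not isomorphic to that of $v$. In the latter case he pebbles $v$ and makes it the mark.
He now holds a component inside some child $D$, with at most $3k+3$ pebbles. On $D$, the labeling $\lambda^*$ is a linear function of $\lambda_{P_D\cup I_D}$.
He relabels accordingly and localizes, which gives a basic position with $R_1=I_D$ and $|S|\le|T|/2$.
\end{proof}

\paragraph{Binary search.}
The decomposition can have linear height, so Spoiler cannot descend one node at a time. The next lemma lets him skip long paths.

\begin{lemma}\label{lem:phase}
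From a basic position $(X,R,T)$, Spoiler can reach a basic position $(\hat X,\hat R,\hat T)$ with $\hat T\subseteq T$ such that
$|\hat T|\le|T|/2$ or $|\hat R|<|R|$. This takes $O(k+k\log(|T|/|\hat T|))$ rounds.
\end{lemma}

\begin{proof}
Let $P$, $z$, and $b$ be as in the definition of a type, and let $r=|R|$. Call a node $Y$ with $R\subseteq Y\subseteq X$ \emph{heavy} if
there is a set $U\subseteq T\cap Y$ of one or two vertices such that
$$
|T\cap\cl_Q(U\cup R)|>|T|/2,
$$
where $Q$ is an outer basis of $Y$. The node $X$ is heavy, as witnessed by $U=\{z,b\}$, since every $\lambda_P$-closed set is $\lambda_{P\cup R}$-closed.
Fix a minimal heavy node $Y$ and a witness $U$ for it.

Let $X=X_1\supset\dots\supset X_m=Y$ be the path in the decomposition. By Part 3 of Lemma \ref{lem:bases}, we can choose outer bases $P_l$ of $X_l$, with $P_1=P$, such that
\begin{equation}\label{eq:share}
\text{all }P_l\text{ contain a common set of }r\text{ vertices.}
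\end{equation}
Let $N_l=\cl_{P_l}(U\cup R)$. We also set $X_0=X$, $P_0=P$, and $N_0=X$. By Part 2 of Lemma \ref{lem:bases},
$N_l\subseteq X_l$ and $N_0\supseteq N_1\supseteq\dots\supseteq N_m$.

For $l\ge1$, extend $R$ to a set $J_l\subseteq N_l$ whose $\lambda_{P_l}$-labels are a basis of the span of $\lambda_{P_l}(N_l)$.
Let $\nu_l(w)\in\F^{J_l}$ record, for each of these labels, whether $w$ has a neighbor in $N_l$ with that label.
The labeling $\nu_l$ is definable from $P_l$, $R$, and $U$, without pebbling $J_l$. As $N_l$ is closed, $\nu_l$ coincides with $\lambda_{J_l}$ outside $N_l$, and
\begin{equation}\label{eq:nu}
e(w,v)\text{ is bilinear in }\nu_l(w)\text{ and }\lambda_{P_l}(v)\text{ for }w\notin N_l,\ v\in N_l.
\end{equation}
For $i<j$, let $\lambda_{ij}=(\lambda_{P_i\cup R},\nu_j)$. By \eqref{eq:share}, this labeling has at most $(2k-r)+r+2=2k+2$ parameters.

Spoiler pebbles $U$ and $P_m$, using at most $2k+4\le3k+3$ pebbles in all. By \eqref{eq:nu}, the sets $T\cap N_m$ with $\lambda_{P_m\cup R}$ and $T\setminus N_m$ with $\lambda_{0m}$
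form a split of~$T$.

\Case1{Spoiler holds $T\cap N_m$.}
He localizes to a basic position at $Y$ with the same $R$ and applies Lemma \ref{lem:child}, which is possible by Part 1 of Lemma \ref{lem:bases}.
Let $(D,R_1,S)$ be the result. If $|S|>|T|/2$, then $R_1=R\cap D$. In this case $R\not\subseteq D$, for otherwise the two generators of $S$ would witness that $D$ is heavy.
Hence $|R_1|<|R|$.

\Case2{Spoiler holds $T\setminus N_m$.}
This set has fewer than $|T|/2$ vertices, so any basic position inside it will do. Spoiler maintains indices $i<j$, initially $0$ and $m$, and holds a set
$S\subseteq(T\cap N_i)\setminus N_j$ with labeling $\lambda_{ij}$. His pebbles lie on $P_i$, $P_j$, $R$, $U$, and on at most two \emph{extra} vertices, which include the mark.

To \emph{test} an index $l$ with $i<l<j$, he pebbles $P_l$ and divides $S$ into
$$
S\setminus N_l\text{ with }\lambda_{il}\qquad\text{and}\qquad S\cap N_l\text{ with }\lambda_{lj}.
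$$
This is a split. Indeed, $\lambda_{P_i}$ is a linear function of $\lambda_{P_l}$ on $X_l$. Outside $N_l$, the labeling $\nu_j=\lambda_{J_j}$ is a linear function of $\nu_l$,
by \eqref{eq:nu} and because $J_j\subseteq N_l$. The adjacency between the two parts is given by \eqref{eq:nu}.
By Lemma \ref{lem:split}, he continues with $(i,l)$ or with $(l,j)$, provided that he has enough pebbles and can release the basis he no longer needs. We check both points.

\begin{itemize}[leftmargin=5mm]
\item
\textit{$r\ge1$.} By \eqref{eq:share}, at most $(3k-2r)+r+2+2\le3k+3$ pebbles are in use. Spoiler localizes in the part he holds.
The two generators become the extra vertices, and the unused pebbles are released.
\item
\textit{$r=0$.} Here he does not localize and keeps $S=(T\cap N_i)\setminus N_j$. Since $T$ is $\lambda_P$-closed and contains $U$, it contains $N_1$.
So for $i\ge1$ the set $S=N_i\setminus N_j$ is definable from $P_i$, $P_j$, and $U$, and the mark is the only extra vertex. A test then needs at most $3k+3$ pebbles.
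With $i=0$ he will test only $l=1$, which needs no new pebbles.
\end{itemize}

If $m>1$, Spoiler begins by testing $l=1$. As long as $j>i+1$, he then proceeds as follows. The \emph{level} of $v\in S$ is the largest $l$ with $v\in N_l$.
He takes a median $l$ of the levels in $S$ and tests $l$ and $l+1$, omitting an index that is not strictly between the current $i$ and $j$.
After that, either $j=i+1$ or the held set has at most half of its previous size. Each test takes $O(k)$ rounds.

Finally, let $j=i+1$. Spoiler pebbles an inner basis $I$ of $X_j$ with $I\supseteq J_j\supseteq R$. The number of pebbles in use is at most $(2k-r)+k+4$ if $r\ge1$,
at most $3k+3$ if $r=0$ and $i\ge1$, and at most $2k+4$ if $i=0$. In all cases it is at most $3k+3$.
He relabels $S$ by $\lambda_{P_i\cup I}$ and localizes, obtaining a position of type $(X_i,I,S_1)$ with $S_1\subseteq S$.
The node $X_j$ is either a child of $X_i$ or $X_i$ itself, so the hypothesis of Lemma \ref{lem:child} is satisfied. That lemma gives the required basic position.
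\end{proof}

Spoiler applies Lemma \ref{lem:phase} repeatedly. The held set can be halved at most $\log_2n$ times, and between two halvings $|R|$ can decrease at most $k$ times.
So there are $O(k\log n)$ applications. The terms $k\log(|T|/|\hat T|)$ add up to at most $k\log n$, and the total number of rounds is $O(k^2\log n)$.
Within this time Duplicator must violate a shallow formula. This proves Part 2 of Theorem~\ref{thm:main}.

\section{A bound for treewidth}\label{s:tw}

\begin{theorem}\label{thm:tw}
Let $k\ge83$. For infinitely many $n$, there are non-isomorphic $n$-vertex graphs of treewidth at most $k$ such that every
$C^{2k-153}$ sentence distinguishing them has quantifier depth $\Omega(\sqrt n/k)$.
\end{theorem}

\begin{proof}
In the graphs of Section \ref{ss:lower}, delete the edges of type \ref{e:cross}. Give each site $x$ a \emph{hub}, which is a triangle on new vertices $(x,j)$, $j\in\Z_3$,
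each with five pendant neighbors. Join $(x,j)$ to all vertices $(p,j,\alpha)$ in the ports of $x$. A local map acts on the hub by~$\pi_x$.

The hubs now identify the sites and the coordinates $j$, so the proof of Part 1 of Lemma \ref{lem:graphs} still applies.
So does the proof of Lemma \ref{lem:dupl}. A pebble on a hub counts as a pebble at its site that lies on no port, and Duplicator plans a move
for each hub as well as for each port.

To bound the treewidth, ignore the pendant vertices. For the pairs $(c,i)$ in lexicographic order, form a bag from $A_{c,0}$, $A_{c,i}$, and, if $i>0$, $A_{c,i-1}$.
Add the hub of each site $(i,c)$ to all bags from $(c-1,i)$ to $(c,i)$. This is a path decomposition with bags of size at most $72+3(h+1)$,
so the treewidth is at most $3h+74$. Take $h=\lfloor(k-74)/3\rfloor$. Then $6h-1\ge2k-153$, and $n=O(k^2r^2)$ as before.
\end{proof}

\section{Further questions}\label{s:concl}

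Theorem \ref{thm:main} determines $\Wlog(k)$ for $k\ge24$ to within 20. The exact value remains open, as does the case $k=1$ of~\eqref{eq:upper}.
Can the depth $O(k^2\log n)$ be lowered to $O(k\log n)$ with the same number of variables? The additional factor $k$ in our proof comes
only from the steps that decrease $|R|$.

Our lower bound concerns definitions of small depth, and it does not determine the number of variables needed when the depth is unrestricted.

For treewidth, the number of variables needed for logarithmic depth now lies between $2k-O(1)$ and $3k+O(1)$.
The factor 2 arises because a separator of three vertices is blocked by two pebbles. A connection in which $m$ vertices require $m-o(m)$ pebbles
would raise it to 3. We do not know whether such a connection exists in graphs.

\begin{thebibliography}{99}

\bibitem{Bod}
H.~L.~Bodlaender. NC-algorithms for graphs with small treewidth. In \emph{Proc.\ WG 1988}, Springer, 1989.

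\bibitem{CFI}
J.-Y.~Cai, M.~F\"urer, and N.~Immerman. An optimal lower bound on the number of variables for graph identification.
\emph{Combinatorica}, 12:389--410, 1992.

\bibitem{CK}
B.~Courcelle and M.~M.~Kant\'e. Graph operations characterizing rank-width and balanced graph expressions. In \emph{Proc.\ WG 2007}.

\bibitem{DR}
A.~Dawar and D.~Richerby. The power of counting logics on restricted classes of finite structures. In \emph{Proc.\ CSL 2007}.

\bibitem{Fur}
M.~F\"urer. Weisfeiler-Lehman refinement requires at least a linear number of iterations. In \emph{Proc.\ ICALP 2001}.

\bibitem{Gallai}
T.~Gallai. Transitiv orientierbare Graphen. \emph{Acta Math.\ Acad.\ Sci.\ Hungar.}, 18:25--66, 1967.

\bibitem{GN}
M.~Grohe and D.~Neuen. Canonisation and definability for graphs of bounded rank width.
\emph{ACM Trans.\ Comput.\ Log.}, 24, 2023. arXiv:1901.10330.

\bibitem{GV}
M.~Grohe and O.~Verbitsky. Testing graph isomorphism in parallel by playing a game. In \emph{Proc.\ ICALP 2006}.

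\bibitem{Hella}
L.~Hella. Logical hierarchies in PTIME. \emph{Inform.\ and Comput.}, 129:1--19, 1996.

\bibitem{IL}
N.~Immerman and E.~Lander. Describing graphs: a first-order approach to graph canonization.
In \emph{Complexity Theory Retrospective}, pages 59--81. Springer, 1990.

\bibitem{Kal}
A.~Kalampakas. Decomposition profiles and Weisfeiler-Leman dimension for graphs of bounded rank width. arXiv:2610.10800, 2026.

\bibitem{KN}
S.~Kiefer and D.~Neuen. The power of the Weisfeiler-Leman algorithm to decompose graphs.
\emph{SIAM J.\ Discrete Math.}, 36, 2022. arXiv:1908.05268.

\bibitem{LRS}
M.~Levet, P.~Rombach, and N.~Sieger. Canonizing graphs of bounded rank-width in parallel via Weisfeiler-Leman.
In \emph{Proc.\ SWAT 2024}, LIPIcs 294, article 32. Full version: arXiv:2306.17777.

\bibitem{LRStw}
M.~Levet, P.~Rombach, and N.~Sieger. Logarithmic Weisfeiler-Leman and treewidth. arXiv:2303.07985, 2023.

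\bibitem{OS}
S.~Oum and P.~Seymour. Approximating clique-width and branch-width. \emph{J.\ Combin.\ Theory Ser.~B}, 96:514--528, 2006.

\end{thebibliography}

\end{document}
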